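\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ha}{\mathbb{H}^2}
\newcommand{\Ho}{\mathbb{H}^3}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\foot}{\operatorname{foot}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\step}[1]{\xrightarrow{\,#1\,}}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Nearly Fuchsian surface subgroups]
{A short proof of the Kahn--Markovic surface subgroup theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

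\begin{abstract}
We give a short proof that the fundamental group of a closed hyperbolic three
manifold contains closed surface groups that are $(1+\epsilon)$-quasiconformally
conjugate to Fuchsian groups. The surfaces are glued from pairs of pants, as in the
work of Kahn and Markovic, but they are compared with one fixed Fuchsian group whose
generators have been changed by a high power of a Dehn twist. Controlling the
geometry of the surface then comes down to shadowing two pseudo-orbits of the frame
flow by the same geodesic.
\end{abstract}

\maketitle

\section{Introduction}

We give a new proof of the following theorem of Kahn and Markovic
\cite[Theorem 1.1]{KM}.

\begin{theorem}\label{main}
Let $\Gamma<\PSL(2,\C)$ be a Kleinian group such that $M=\Gamma\backslash\Ho$ is a
closed manifold. For every $\epsilon>0$ there are a torsion-free cocompact Fuchsian
group $F$ and a $(1+\epsilon)$-quasiconformal homeomorphism $g$ of $\partial\Ho$
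such that $gFg^{-1}<\Gamma$.
\end{theorem}

\begin{remark}
The group $F$ will have finite index in a Fuchsian group $\Lambda$ that depends on
neither $M$ nor $\epsilon$. This refinement also follows from Theorem \ref{main} and
the Ehrenpreis conjecture \cite{KM-E}; see \cite{Rao} for a more general result.
\end{remark}

The map $g$ is obtained as the boundary value of an equivariant bi-Lipschitz
diffeomorphism of $\Ho$. Restricting this diffeomorphism to $\Ha$ gives the
topological form of the theorem.

\begin{theorem}
Every closed hyperbolic three manifold contains an immersed, $\pi_1$-injective closed
surface of genus at least two.
\end{theorem}

Kahn and Markovic glue pairs of pants whose cuffs have length close to a large number
$R$, and compare the result with a Fuchsian model that depends on $R$. A unit segment
in the model may cross about $R$ cuffs, and much of their work goes into controlling
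the errors that it collects. We keep the model fixed and vary only its generators. Let
$$
\Lambda=\langle r,s,t \mid r^3=s^2=t^2=(srt)^2=1\rangle
$$
be a cocompact Fuchsian group, and put $b=sr$. For every $n$, the elements $r$, $s$
and $t_n=b^nt$ generate $\Lambda$ and satisfy the same relations. (For even $n$ this
change of generators is a power of the Dehn twist along $b$.) One may picture $r$ and
$t_n$ as the symmetries of a pair of pants with long cuffs, and $s$ as the half-turn
that carries it to its neighbour.

We look for finitely many frames in $M$, permuted by $\Lambda$, on which the
generators act nearly as they do in the frame bundle of $M$. Since $t_n$ moves frames
a long way, mixing is available, and we can achieve this for $r,s,t_n$ with errors of
size $n^{-2}$. The main new point is Lemma \ref{untwist}: \emph{the same frames then
work for the fixed generators $r,s,t$, with errors of size $n^{-1}$.} Indeed, $t_n$
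conjugates $b$ to $b^{-1}$. So the $b$-orbits of two frames joined by $t_n$ stay a
bounded distance apart for all time, and they follow the same geodesic. Sliding $n$
steps along this geodesic turns $t_n$ into $t$. What remains is a small perturbation
of a fixed cocompact group, which we straighten with a partition of unity. This is the
content of Section 2.

In Section 3 we construct the frames by gluing pants, assuming that the feet of the
pants are equidistributed. In Section 4 we deduce the equidistribution from mixing.
Apart from textbook hyperbolic geometry, we quote three results: the exponential
mixing of the frame flow, Hall's marriage theorem, and the quasiconformal boundary
extension of bi-Lipschitz maps of $\Ho$. Each is stated where it is used.

The plan of Sections 3 and 4 is that of \cite{KM}. Pants made from two tripods, their
weights, the torus symmetry that appears when one connection is forgotten, the use of
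Hall's theorem and the doubling of the pants are all due to Kahn and Markovic. Our
description of tripods by group elements, with a closing lemma, is close to that of
Kahn, Labourie and Mozes \cite{KLM}. Checking Hall's condition by the growth of
neighbourhoods in a torus follows Kahn and Wright \cite{KW}. These sections are short
because Section 2 asks only for approximate positions of frames. We need no
half-lengths, seams, hyperbolic trigonometry or transport of measure.

Section 2 replaces the quasifuchsian criterion of \cite[Section 2]{KM}. Other proofs of
versions of that criterion were given by \v{S}ari\'c \cite{Sa}, Hamenst\"adt
\cite{Ha}, Kahn and Wright \cite[Appendix]{KW}, and Kahn, Labourie and Mozes
\cite{KLM}. These follow paths through the long cuffs, which we never have to do. Our
criterion is less general than that of \cite{KM}, since it asks for smaller errors,
but exponential mixing supplies such errors at no cost; \cite{Sa} makes a similar
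trade. The fixed model was suggested by the observation in \cite[Section 2.7]{KM} that
the models used there accumulate on a circle of twist deformations of one surface.
Perturbations of a fixed group, and their stability, were studied by Bowen \cite{Bo},
who found perturbations of free groups in lattices and asked about surface groups. The
extension along normal geodesics in Lemma \ref{straight} is a classical device;
compare \cite{Ep}.

\section{A criterion for quasifuchsian subgroups}

\subsection{Notation and the model group}
Let $G=\PSL(2,\C)$, which we think of as the frame bundle of $\Ho$. The plane
$\Ha\subset\Ho$ is the one preserved by $\PSL(2,\R)$. Put
$$
a(\zeta)=\diag(e^{\zeta/2},e^{-\zeta/2}),\qquad A=\{a(\zeta):\zeta\in\C\}.
$$
Fix a left-invariant Riemannian metric $d$ on $G$, and let $B_\delta=B_\delta^{-1}$ be
the open ball of radius $\delta$ about the identity.

Fix a cocompact Fuchsian group $\Lambda$ of signature $(0;2,2,2,3)$, with generators
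$r,s,t$ as in the introduction. The element $b=sr=(srt)t$ is a product of two distinct
half-turns of $\Ha$, so it is hyperbolic, and $tbt=b^{-1}$. After conjugating we have
$b=a(\ell)$ with $\ell>0$. Then $t$ exchanges $0$ and $\infty$, and
$ta(\zeta)=a(-\zeta)t$.

Throughout, $n$ is a sufficiently large integer, and
$$
\delta=n^{-2},\qquad t_n=b^nt,\qquad c=rt_n .
$$
The last two relations of $\Lambda$ say that $t$ and $bt$ are involutions. This holds
if and only if $t_n=r^{-1}c$ and $bt_n=sc$ are involutions. Hence
\begin{equation}\label{pres}
\Lambda=\langle r,s,c\mid r^3=s^2=(r^{-1}c)^2=(sc)^2=1\rangle .
\end{equation}

Implied constants depend only on $\Gamma$, $\Lambda$ and $d$, and never on $n$ or on a
running index. Error terms inside $a(\cdot)$ are complex. An element of $G$ is
\emph{bounded} if it lies in a compact set independent of $n$. We write
$$
x\approx y\ \text{ if } d(x,y)=O(\delta),\qquad
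x\step{g}y\ \text{ if } y=xugv \text{ with } u\approx1,\ v\approx1 .
$$
Both relations are preserved by left multiplication. The relation $x\step{g}y$ implies
$y\step{g^{-1}}x$, and it survives moving $x$ and $y$ by $O(\delta)$. If $k$ and $k'$
are bounded, then $x\approx y$ implies $xk\approx yk$, and $x\step{g}y$ implies
$xk\step{k^{-1}gk'}yk'$. We use these rules without comment.

\begin{lemma}\label{model}
There are a real number $L=n\ell+O(1)$ and bounded elements $h$, $m$, $a(w)$ of $G$
such that
$$
c=ha(L)h^{-1},\quad m^2=1,\quad mrm=r^{-1},\quad mcm=c^{-1},\quad sm=ha(w)h^{-1}.
$$
\end{lemma}

\begin{proof}
As $n\to\infty$, the real matrix $e^{-n\ell/2}c$ tends to $r\diag(1,0)t$. The image
and kernel of this limit are the points $r(\infty)$ and $\infty$ of the projective
line. They are distinct because $r$ is elliptic. So the limit has a nonzero
eigenvalue, and the eigenlines of $c$ tend to two distinct lines. This gives $h$
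and $L$.

Let $m$ be the half-turn of $\Ho$ about the geodesic of $\Ha$ that passes through the
fixed point of $r$ and is perpendicular to the axis of $c$. It acts on $\Ha$ as a
reflection, so it inverts $r$ and $c$. It is bounded because it fixes a point
independent of $n$. By \eqref{pres}, $s$ also inverts $c$. Thus the bounded element
$sm$ commutes with $c$, and lies in $hAh^{-1}$.
\end{proof}

\begin{definition}
A \emph{framed $\Lambda$-set} is a nonempty set $\Omega$ with a left action of
$\Gamma$ and a commuting right action of $\Lambda$, such that $\Gamma\backslash\Omega$
is finite, together with a $\Gamma$-equivariant map $\phi:\Omega\to G$. It is
\emph{$n$-good} if for every $\omega\in\Omega$
\begin{equation}\label{good}
\phi(\omega r)=\phi(\omega)r,\qquad \phi(\omega s)\approx\phi(\omega)s,\qquad
\phi(\omega)\step{c}\phi(\omega c).
\end{equation}
\end{definition}

Given the first condition, the third is equivalent to
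$\phi(\omega)\step{t_n}\phi(\omega t_n)$ for all $\omega$. As always, the implied
constants are understood to be independent of $n$. The rest of this section proves the
following criterion.

\begin{theorem}\label{criterion}
If there is an $n$-good framed $\Lambda$-set, then there are a subgroup $F<\Lambda$ of
finite index and a $(1+O(1/n))$-quasiconformal homeomorphism $g$ of $\partial\Ho$ with
$gFg^{-1}<\Gamma$.
\end{theorem}

\subsection{Shadowing}
We need a form of the classical shadowing lemma. Let $x\in G$, and let $\xi^-,\xi^+$ be
distinct points of $\partial\Ho$ with $x^{-1}\xi^-=\beta$ and $x^{-1}\xi^+=1/\alpha$,
where $\alpha,\beta\in\C$. Define
$$
[x;\xi^-,\xi^+]=xv,\qquad\text{where } v(\xi)=\frac{\xi+\beta}{\alpha\xi+1}.
$$
This element of $G$ sends $0$ to $\xi^-$ and $\infty$ to $\xi^+$, and
\begin{equation}\label{equiv}
[gx;g\xi^-,g\xi^+]=g[x;\xi^-,\xi^+]\qquad\text{for all } g\in G.
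\end{equation}
Also, if $T\ge0$ and $u\approx1$, $v\approx1$, then the upper left entry of $ua(T)v$
is $\pm e^{T/2}(1+O(\delta))$. Hence
\begin{equation}\label{entry}
x\step{a(T)}y\ \text{ and }\ y\in xA\quad\Longrightarrow\quad y=xa(T+O(\delta)).
\end{equation}

\begin{lemma}\label{shadow}
Let $T\ge\ell$, and suppose that $x_j\step{a(T)}x_{j+1}$ for all $j\in\Z$. Then there
are distinct points $\xi^\pm\in\partial\Ho$ such that the elements
$z_j=[x_j;\xi^-,\xi^+]$ are defined and satisfy
$$
z_j\approx x_j,\qquad z_{j+1}=z_ja(T+O(\delta)).
$$
For every $X\in\Ho$ we have $x_jX\to\xi^\pm$ as $j\to\pm\infty$.
\end{lemma}

\begin{proof}
Consider the discs $D^-=\{|\xi|\le C\delta\}$ and $D^+=\{|1/\xi|\le C\delta\}$ in
$\partial\Ho$. In the coordinate $1/\xi$, the map $a(T)$ contracts by a factor
$e^{-T}\le e^{-\ell}$, and an element $u\approx1$ moves each point of the unit disc by
$O(\delta)$. So for a large enough constant $C$, every $x_j^{-1}x_{j+1}$ maps $D^+$
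into itself. Likewise its inverse maps $D^-$ into itself. The discs $x_jD^+$ are
therefore nested and have a common point $\xi^+$, and the discs $x_jD^-$ have a common
point $\xi^-$.

Since $x_j^{-1}\xi^\pm\in D^\pm$, the points $\xi^\pm$ are distinct and
$z_j\approx x_j$. The element $z_j^{-1}z_{j+1}$ fixes $0$ and $\infty$, so
\eqref{entry} gives $z_{j+1}=z_ja(T+O(\delta))$. It follows that $z_jX\to\xi^\pm$ as
$j\to\pm\infty$, and $x_jX$ stays at bounded distance from $z_jX$.
\end{proof}

\subsection{Removing the twist}

\begin{lemma}\label{untwist}
In an $n$-good framed $\Lambda$-set, $d(\phi(\omega t),\phi(\omega)t)=O(1/n)$ for
every $\omega$.
\end{lemma}

\begin{proof}
By \eqref{good} we have $\phi(\omega' b)\approx\phi(\omega')a(\ell)$ for all
$\omega'\in\Omega$. So Lemma \ref{shadow} applies, with $T=\ell$, to both sequences
$$
x_j=\phi(\omega b^j),\qquad x'_j=\phi(\omega t_nb^j).
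$$
Let $z_j$ and $z_j'$ be the elements that it provides. Since $t_nb^j=b^{-j}t_n$, we
have $x_{-j}\step{t_n}x'_j$ for every $j$. Hence, for $X\in\Ho$, the distance from
$x_{-j}X$ to $x'_jX$ has a bound independent of $j$. The two sequences thus have the
same endpoints in opposite order, which means that $z_0't\in z_0A$. From
$z_0\step{t_n}z_0'$ we get $z_0\step{a(n\ell)}z_0't$, and \eqref{entry} gives
$$
z_0'=z_0\,a(n\ell+O(\delta))\,t .
$$
Now take $n$ steps along the second sequence. As $t_nb^n=t$,
$$
\phi(\omega t)=x_n'\approx z_n'=z_0'\,a(n\ell+O(n\delta))=z_0\,a(O(n\delta))\,t .
$$
Since $z_0\approx\phi(\omega)$ and $n\delta=1/n$, the lemma follows.
\end{proof}

\subsection{The quasiconformal conjugacy}
The integer $n$ plays no role in the next lemma. Together with Lemma \ref{untwist}, it
proves Theorem \ref{criterion}.

\begin{lemma}\label{straight}
Let $\eta>0$ be sufficiently small, and let $(\Omega,\phi)$ be a framed $\Lambda$-set
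with $d(\phi(\omega\lambda),\phi(\omega)\lambda)\le\eta$ for all $\omega\in\Omega$ and
$\lambda\in\{r,s,t\}$. Then there are a subgroup $F<\Lambda$ of finite index and a
$(1+O(\eta))$-bi-Lipschitz diffeomorphism $\Psi$ of $\Ho$ with
$\Psi F\Psi^{-1}<\Gamma$. Its boundary map $g$ is $(1+O(\eta))$-quasiconformal.
\end{lemma}

\begin{proof}
Fix $\omega_0\in\Omega$ and put $\Phi(\lambda)=\phi(\omega_0\lambda)$. The stabilizer
$F<\Lambda$ of the orbit $\Gamma\omega_0$ has finite index. Since $\phi$ is
equivariant, $\Gamma$ acts freely on $\Omega$. So $\omega_0f=\rho(f)\omega_0$ defines
a homomorphism $\rho:F\to\Gamma$, and $\Phi(f\lambda)=\rho(f)\Phi(\lambda)$.

We first average the elements $\Phi(\lambda)\lambda^{-1}$. Fix a smooth compactly
supported function $\chi\ge0$ on $\Ha$ with $\sum_{\lambda}\chi(\lambda^{-1}p)=1$, and
let $Q=\{\chi>0\}$. Only finitely many $\lambda'\in\Lambda$ satisfy
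$\lambda'Q\cap Q\ne\emptyset$, and each is a product of a bounded number of the
elements $r,s,t$. For these $\lambda'$, and for all $\lambda$, the element
$\Phi(\lambda)^{-1}\Phi(\lambda\lambda')\lambda'^{-1}$ is therefore represented by a
matrix $U_{\lambda,\lambda'}=I+O(\eta)$ of determinant one. For $p\in Q$ put
$$
U_\lambda(p)=\sum_{\lambda'}\chi(\lambda'^{-1}p)\,U_{\lambda,\lambda'} .
$$
Then $U_\lambda-I$ has $C^1$ norm $O(\eta)$. In particular $U_\lambda(p)$ is
invertible, and defines an element of $G=\operatorname{PGL}(2,\C)$. Define a smooth map
$\Theta:\Ha\to G$ by
$$
\Theta(\lambda p)=\Phi(\lambda)U_\lambda(p)\lambda^{-1}
\qquad(\lambda\in\Lambda,\ p\in Q).
$$
To see that this is consistent, note that it says
$\Theta(p)=\sum_\lambda\chi(\lambda^{-1}p)W_\lambda$ for all $p\in\Ha$. Here the
matrices $W_\lambda\in\operatorname{SL}(2,\C)$ represent $\Phi(\lambda)\lambda^{-1}$,
with signs such that
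$\operatorname{Re}\operatorname{tr}(W_\lambda^{-1}W_{\lambda'})>0$ for any two terms
with nonzero coefficients. This rule determines the sum up to sign. Since
$U_{f\lambda}=U_\lambda$, we have $\Theta(fp)=\rho(f)\Theta(p)f^{-1}$ for $f\in F$.

Let $\pi:\Ho\to\Ha$ be the orthogonal projection, and set
$$
\Psi(X)=\Theta(\pi X)\,X .
$$
Then $\Psi\circ f=\rho(f)\circ\Psi$ for $f\in F$. Up to isometries of the domain and
range, $\Psi$ is locally one of the maps $X\mapsto U_\lambda(\pi X)X$, with
$\pi X\in Q$. The derivative of this map sends a tangent vector $v$ at $X$ to the image
of $v+V(X)$ under the isometry $U_\lambda(\pi X)$. Here $V$ is the Killing field of the
Lie algebra element $U_\lambda^{-1}\,dU_\lambda(d\pi(v))$. If $X$ is at distance $R$
from $\Ha$, then $|d\pi(v)|\le|v|/\cosh R$. As $Q$ is bounded, the Killing field of a
unit element of the Lie algebra has length $O(e^R)$ at $X$. Hence
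$|V(X)|=O(\eta)|v|$.

So $\Psi$ is an orientation preserving local diffeomorphism that changes lengths by a
factor $1+O(\eta)$. Because $\Ho$ is complete, $\Psi$ is a covering map. It is
therefore a $(1+O(\eta))$-bi-Lipschitz diffeomorphism, and
$\Psi F\Psi^{-1}=\rho(F)<\Gamma$.

A bi-Lipschitz homeomorphism of $\Ho$ extends continuously to a quasiconformal
homeomorphism of $\partial\Ho$ \cite[Section 5.9]{Th}. Let $g$ be the extension of
$\Psi$, so that $gFg^{-1}=\rho(F)$. The projection $\pi$ extends smoothly to
$\partial\Ho\setminus\partial\Ha$, and following the normal rays we find that
$g(\xi)=\Theta(\pi\xi)\xi$ there. Up to M\"obius transformations, $g$ is thus locally
one of the maps $\xi\mapsto U_\lambda(\pi\xi)\xi$, with $\pi\xi\in Q$. The set of such
$\xi$ is relatively compact in $\partial\Ho\setminus\partial\Ha$, so these maps are
$O(\eta)$-close to the identity in $C^1$. Hence the dilatation of $g$ is $1+O(\eta)$
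outside the null set $\partial\Ha$.
\end{proof}

\section{Assembling pants in $M$}

Sections 3 and 4 are devoted to the following existence theorem.

\begin{theorem}\label{exist}
For every sufficiently large $n$ there is an $n$-good framed $\Lambda$-set.
\end{theorem}

Theorem \ref{main} follows by applying Theorem \ref{criterion} with $n$ large. The
resulting group $F$ is cocompact because it has finite index in $\Lambda$, and
torsion-free because it is isomorphic to a subgroup of $\Gamma$.

\subsection{Pants and their feet}

\begin{definition}
A \emph{pair of pants} is a tuple
$P=(x,y,\gamma_0,\gamma_1,\gamma_2)\in G^2\times\Gamma^3$ such that
\begin{equation}\label{pants}
(xr^i)^{-1}\gamma_i\,yr^{-i}\in B_\delta\,t_nB_\delta\qquad\text{for all } i\in\Z/3 .
\end{equation}
Its \emph{cuffs} are the elements $\kappa_i=\gamma_{i+1}\gamma_i^{-1}$ of $\Gamma$.
\end{definition}

This describes two tripods of frames in $M$ joined by three long connections. The
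conditions \eqref{pants} for $i+1$ and for $i$ give, in turn,
\begin{equation}\label{cuff}
xr^i\step{c}\gamma_{i+1}yr^{-i-1}\step{c}\kappa_i\,xr^i .
\end{equation}
The third connection is not used here.

\begin{lemma}\label{closing}
Suppose that $x\step{c}x'\step{c}\kappa x$, where $x,x',\kappa\in G$. Then $\kappa$ is
loxodromic. If $\kappa^-$ and $\kappa^+$ are its repelling and attracting fixed
points, then $z=z(\kappa,x):=[xh;\kappa^-,\kappa^+]$ is defined, and
$$
z^{-1}\kappa z=a(2L+O(\delta)),\qquad z\approx xh,\qquad za(L)\approx x'h .
$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{shadow}, with $T=L$, to the sequence $x_{2j}=\kappa^jxh$,
$x_{2j+1}=\kappa^jx'h$. The endpoints $\xi^\pm$ are fixed by $\kappa$, so
$z_2=\kappa z_0$ by \eqref{equiv}. Thus $z_0^{-1}\kappa z_0=a(2L+O(\delta))$. It
follows that $\xi^\pm=\kappa^\pm$ and $z=z_0$. Finally
$z_0a(L)\approx z_1\approx x'h$.
\end{proof}

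Consider the pairs $(\kappa,z)\in\Gamma\times G$ such that $z^{-1}\kappa z=a(\zeta)$
for some $\zeta$ with $|\zeta-2L|<1$. Let $\mathcal T$ be their quotient by the action
$\gamma(\kappa,z)=(\gamma\kappa\gamma^{-1},\gamma z)$ of $\Gamma$. The group $A$ acts
on $\mathcal T$ by right multiplication on $z$. There is one orbit for each conjugacy
class of $\kappa$, and there are finitely many of these because $M$ is closed. The
orbit of $(\kappa,z)$ is the torus $A/z^{-1}\Gamma_\kappa z$, where $\Gamma_\kappa$ is
the centralizer of $\kappa$ in $\Gamma$. (It is the unit normal bundle of a closed
geodesic.)

We give each torus the flat metric induced from $\C$, and write $|S|$ for the Haar
probability measure of a subset $S$. The open $\delta$-neighbourhood of $S$ is
$N_\delta S$, and different tori are infinitely far apart. Each torus is a quotient of
$\C/(2\pi i\Z+\zeta\Z)$ with $|\zeta-2L|<1$, so it is covered by $O(n/\delta^2)$ balls
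of radius $\delta$. Hence there is a constant $c_0>0$ such that
\begin{equation}\label{ball}
\text{every ball of radius $\delta$ in $\mathcal T$ has measure at least } c_0n^{-5}.
\end{equation}

For $\kappa\in\Gamma$ and $x$ as in Lemma \ref{closing}, let
$\foot(\kappa,x)\in\mathcal T$ be the class of $(\kappa,z(\kappa,x))$. By
\eqref{cuff}, a pair of pants $P$ has three \emph{feet}
$$
\foot_i(P)=\foot(\kappa_i,xr^i),\qquad i\in\Z/3 .
$$
We postpone the proof of the next theorem to Section 4.

\begin{theorem}\label{measure}
There is $q>0$ such that, for all large $n$, the set of pairs of pants carries a
nonzero finite measure $\mu$ with the following property. Let
$\nu=\sum_i(\foot_i)_*\mu$. For each torus $\TT\subset\mathcal T$ there is $k_\TT\ge0$
such that
$$
\nu(S)=(1+O(e^{-qn}))\,k_\TT\,|S|\qquad\text{for all Borel sets } S\subset\TT .
$$
\end{theorem}

\subsection{Matching the feet}
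Given a finite list of pairs of pants, let $E$ be the set of pairs $e=(P,i)$ with $P$
in the list and $i\in\Z/3$. Repeated entries of the list count as distinct. Write
$\foot(e)=\foot_i(P)$, and recall $a(w)$ from Lemma \ref{model}.

\begin{proposition}\label{match}
There are a nonempty finite list of pairs of pants and a permutation $\sigma$ of $E$
such that
$$
\dist\big(\foot(\sigma e),\ \foot(e)\,a(w)\big)<4\delta\qquad\text{for all } e\in E.
$$
\end{proposition}

\begin{proof}
Cut $\mathcal T$ into finitely many Borel cells of diameter less than $\delta$. The
\emph{type} of $P$ is the ordered triple of cells that contain its feet. Multiply
$\mu$ by a constant so that every type of positive measure has measure at least
$e^{qn}$. From each such type choose one pair of pants, and list it
$\lceil\mu(\text{type})\rceil$ times. Let $\nu'(S)$ be the number of $e\in E$ with
$\foot(e)\in S$. Then for all Borel sets $S$,
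\begin{equation}\label{round}
\nu(S)\le\nu'(N_\delta S),\qquad \nu'(S)\le(1+e^{-qn})\,\nu(N_\delta S).
\end{equation}

Hall's marriage theorem says that a relation on a finite set contains the graph of a
permutation, provided that every subset is related to at least as many elements as it
has. We apply it on each torus $\TT$ separately. It suffices to show that
$$
\nu'(N_{4\delta}S')\ge\nu'(S),\qquad\text{where } S'=Sa(w),
$$
for every nonempty finite set $S\subset\TT$. This is clear if $N_{3\delta}S'=\TT$.
Otherwise, since $\TT$ is connected, some point is at distance exactly $2\delta$ from
$S'$. The ball of radius $\delta$ about this point lies in
$N_{3\delta}S'\setminus N_\delta S'$. As $S'$ is a translate of $S$, \eqref{ball} gives
$$
|N_{3\delta}S'|\ge|N_\delta S|+c_0n^{-5}\ge(1+c_0n^{-5})\,|N_\delta S| .
$$
By \eqref{round} and Theorem \ref{measure},
$$
\nu'(N_{4\delta}S')\ge\nu(N_{3\delta}S')
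\ge(1-O(e^{-qn}))(1+c_0n^{-5})\,\nu(N_\delta S).
$$
For large $n$ the right side is at least $(1+e^{-qn})\nu(N_\delta S)\ge\nu'(S)$.
\end{proof}

\subsection{Proof of Theorem \ref{exist}}
Take the list and the permutation from Proposition \ref{match}. We define the actions
of $r$ and $c$ from the pants, and then the action of $s$ from the matching.

Let $\Omega_0$ be the set of symbols $(\gamma,P,i,\pm)$, where $\gamma\in\Gamma$,
$P=(x,y,\gamma_0,\gamma_1,\gamma_2)$ is in the list, and $i\in\Z/3$. The group $\Gamma$
acts by left multiplication on $\gamma$, with finitely many orbits. Put
$$
\phi(\gamma,P,i,+)=\gamma xr^i,\qquad \phi(\gamma,P,i,-)=\gamma yr^i .
$$
Let $r$ act on the right by adding $1$ to $i$, and let $t_n$ act as the involution that
exchanges $(\gamma,P,i,+)$ with $(\gamma\gamma_i,P,-i,-)$. Let $c$ act as $rt_n$. These
permutations commute with $\Gamma$ and satisfy $r^3=(r^{-1}c)^2=1$. By \eqref{pants},
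the first and third conditions of \eqref{good} hold on $\Omega_0$.

Identify $e=(P,i)\in E$ with $(1,P,i,+)$, and write $\kappa_e=\kappa_i$ and
$z_e=z(\kappa_i,xr^i)$. From the definitions,
$$
ec=(\gamma_{i+1},P,-i-1,-),\qquad ec^2=\kappa_e\,e .
$$
Every element of $\Omega_0$ is uniquely of the form $\gamma ec^j$ with
$\gamma\in\Gamma$, $e\in E$ and $j\in\{0,1\}$. By \eqref{cuff} and Lemma \ref{closing},
\begin{equation}\label{near}
\phi(ec^j)\,h\approx z_e\,a(jL)\qquad(j=0,1).
\end{equation}
Proposition \ref{match} provides elements $\alpha_e\in\Gamma$ such that
$$
\alpha_e\kappa_{\sigma e}\alpha_e^{-1}=\kappa_e,\qquad
\alpha_ez_{\sigma e}=z_e\,a(w+O(\delta)).
$$
Define a permutation $\tau$ of $\Omega_0$ by
$\tau(\gamma ec^j)=\gamma\alpha_e(\sigma e)c^j$ for $j=0,1$. It commutes with $\Gamma$.
It also commutes with $c$, because
$$
\tau(ec^2)=\kappa_e\alpha_e(\sigma e)=\alpha_e\kappa_{\sigma e}(\sigma e)
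=\tau(e)c^2 .
$$
For $\omega=ec^j$ with $j=0,1$, we use \eqref{near} twice and the boundedness of
$a(w)$ to get
$$
\phi(\tau\omega)h\approx\alpha_ez_{\sigma e}\,a(jL)=z_e\,a(jL)\,a(w+O(\delta))
\approx\phi(\omega)\,h\,a(w).
$$
By Lemma \ref{model} and $\Gamma$-equivariance, it follows that
\begin{equation}\label{tau}
\phi(\tau\omega)\approx\phi(\omega)\,sm\qquad\text{for all }\omega\in\Omega_0 .
\end{equation}

Now we double. Let $\ov{\Omega}_0=\{\ov\omega:\omega\in\Omega_0\}$ be a second copy of
the $\Gamma$-set $\Omega_0$, and let $\Omega=\Omega_0\sqcup\ov{\Omega}_0$. Put
$$
\ov\omega\,r=\ov{\omega r^{-1}},\qquad \ov\omega\,c=\ov{\omega c^{-1}},\qquad
\phi(\ov\omega)=\phi(\omega)\,m ,
$$
and let $s$ be the involution that exchanges $\omega$ with $\ov{\tau\omega}$ for each
$\omega\in\Omega_0$.

The relations $r^3=(r^{-1}c)^2=1$ hold on $\ov{\Omega}_0$, because
$rc^{-1}=rt_nr^{-1}$ is an involution of $\Omega_0$. Since $\tau$ commutes with $c$,
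the involution $s$ conjugates $c$ to $c^{-1}$, so $(sc)^2=1$. By \eqref{pres} we have
an action of $\Lambda$ on $\Omega$, and it commutes with $\Gamma$.

It remains to check \eqref{good}. Its first and third conditions pass from $\Omega_0$
to $\ov{\Omega}_0$, because $r^{-1}m=mr$ and $mc^{-1}m=c$. For $\omega\in\Omega_0$,
\eqref{tau} gives $\phi(\omega s)=\phi(\tau\omega)m\approx\phi(\omega)s$. Multiplying
this on the right by $s$ gives the same condition at the point $\omega s$, and so on
all of $\ov{\Omega}_0$. Thus $(\Omega,\phi)$ is $n$-good. \qed

\section{Equidistribution of the feet}

We weight each pair of pants by a product of three kernels, one for each connection.
Mixing shows that summing over one connection gives almost exactly $1$. What is left is
invariant under the centralizer of the cuff formed by the other two.

\subsection{Counting connections}
Normalize Haar measure on $G$ so that $\Gamma\backslash G$ has volume one. We use the
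exponential mixing of the frame flow, due to Moore \cite{Mo}. See also
\cite[Section 2.4]{KlM}, and \cite[Section 2.2]{Ha} for the form stated here.

\begin{theorem}\label{mixing}
There are $k\ge1$ and $q_0>0$, depending only on $\Gamma$, such that for all smooth
functions $f_1,f_2$ on $\Gamma\backslash G$ and all $T\ge0$,
$$
\int f_1(g)f_2(ga(T))\,dg=\int f_1\int f_2
+O\big(e^{-q_0T}\|f_1\|_{C^k}\|f_2\|_{C^k}\big).
$$
\end{theorem}

Choose a smooth function $\psi\ge0$ on $G$, supported in $B_\delta$, with integral one
and with $\|\psi\|_{C^k}=O(\delta^{-6-k})$. Define
$$
K(g)=\int_G\psi(u)\,\psi(g^{-1}ut_n)\,du .
$$
Then $K\ge0$, and $K$ vanishes outside $B_\delta t_nB_\delta$. Put $q=q_0\ell/2$.

\begin{lemma}\label{count}
For all $x,y\in G$ we have $\sum_{\gamma\in\Gamma}K(x^{-1}\gamma y)=1+O(e^{-qn})$.
\end{lemma}

\begin{proof}
The function $\psi_x(g)=\sum_\gamma\psi(x^{-1}\gamma g)$ on $\Gamma\backslash G$ has
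integral one. Since $\Gamma\backslash G$ is compact and $\delta$ is small, the terms of
this sum have disjoint supports. So $\|\psi_x\|_{C^k}$ is bounded by a fixed power of
$n$, uniformly in $x$. Unfolding gives
$$
\sum_\gamma K(x^{-1}\gamma y)=\int_G\psi(u)\,\psi_y(xut_n)\,du
=\int_{\Gamma\backslash G}\psi_x(g)\,\psi_y(g\,a(n\ell)\,t)\,dg .
$$
Apply Theorem \ref{mixing} to $\psi_x$ and $g\mapsto\psi_y(gt)$, with $T=n\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{measure}}
Let $\mathcal D\subset G$ be a Borel fundamental domain for $\Gamma$. Let $\mu$ be the
measure on $\mathcal D^2\times\Gamma^3$ whose density, with respect to the product of
Haar and counting measures, is
$$
\prod_{i\in\Z/3}K\big((xr^i)^{-1}\gamma_i\,yr^{-i}\big).
$$
It is carried by the pairs of pants. By Lemma \ref{count} its total mass is
$1+O(e^{-qn})$.

It is enough to show that each $(\foot_i)_*\mu$ agrees, up to a factor $1+O(e^{-qn})$,
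with a translation invariant measure on each torus. We treat $i=0$. The other cases
follow on replacing $x,y$ by $xr^i,yr^{-i}$ and shifting the indices. This only changes
the fundamental domains over which $x$ and $y$ range, and the argument works for any
two of them.

Let $S$ be a Borel subset of the torus $\TT$ that corresponds to the conjugacy class
$[\kappa_*]$. The point $\foot_0(P)=\foot(\gamma_1\gamma_0^{-1},x)$ does not depend on
$\gamma_2$, and it is defined whenever the factors with $i=0,1$ are nonzero. By Lemma
\ref{count}, summing over $\gamma_2$ contributes a factor $1+O(e^{-qn})$. In what
remains, substitute $\gamma_1=\kappa\gamma_0$ and $\gamma_0y=xu$. As $(\gamma_0,y)$
ranges over $\Gamma\times\mathcal D$, the variable $u$ ranges over $G$. Setting
$$
J(g)=\int_GK(u)\,K(r^{-1}gur^{-1})\,du ,
$$
we obtain $\mu(\foot_0\in S)=(1+O(e^{-qn}))\,\nu_0(S)$, where
\begin{align*}
\nu_0(S)&=\int_{\mathcal D}\ \sum_{\kappa\in[\kappa_*]}J(x^{-1}\kappa x)\,
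\mathbf 1_S(\foot(\kappa,x))\,dx\\
&=\int_{\Gamma_{\kappa_*}\backslash G}J(x^{-1}\kappa_*x)\,
\mathbf 1_S(\foot(\kappa_*,x))\,dx .
\end{align*}
For the second equality, write $\kappa=\gamma^{-1}\kappa_*\gamma$ with
$\gamma\in\Gamma_{\kappa_*}\backslash\Gamma$, and note that
$\foot(\kappa,x)=\foot(\kappa_*,\gamma x)$ by \eqref{equiv}.

The centralizer $Z$ of $\kappa_*$ in $G$ is a conjugate of $A$. It is abelian and
contains $\Gamma_{\kappa_*}$, so it acts on $\Gamma_{\kappa_*}\backslash G$ by left
multiplication. This action preserves the measure $J(x^{-1}\kappa_*x)\,dx$. By
\eqref{equiv} we have $z(\kappa_*,gx)=g\,z(\kappa_*,x)$ for $g\in Z$, and the maps
$(\kappa_*,z)\mapsto(\kappa_*,gz)$ give all the translations of $\TT$. Hence the finite
measure $\nu_0$ is translation invariant, and so it is a multiple of Haar measure.

This proves Theorem \ref{measure}, and with it Theorems \ref{exist} and \ref{main}.
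\qed

\end{document}
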